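\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathsf d}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Notation}[Definition]{Notation}
\newtheorem{Question}[Definition]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

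\begin{document}
\title[Moduli spaces of collapsed RCD(0,N)-structures]{Contractibility of moduli spaces of collapsed RCD(0,$N$)-structures for $N<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le N<3$. We show that the moduli space of $\RCD(0,N)$-structures on a compact space other than the closed disc is empty or contractible. This extends a theorem of Navarro for $N=2$. The main step is a canonical conformal deformation, continuous in the measured Gromov--Hausdorff topology, which turns every $\RCD(0,N)$-structure on the sphere or the projective plane into an Alexandrov surface and does not change the measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of smooth metrics with nonnegative Ricci curvature can have rich topology \cite{TW}. Mondino and Navarro \cite{MN} introduced their synthetic counterparts, the moduli spaces $\M_{0,N}(X)$ of $\RCD(0,N)$-structures, and found non-contractible examples in higher dimensions. In contrast, Navarro \cite{Na} proved that $\M_{0,2}(X)$ is contractible whenever it is nonempty.

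His proof uses a rigidity that is special to $N=2$. On an $\RCD(0,2)$ surface, the measure is a multiple of $\mathcal H^2$ \cite{Ho1} and the metric is an Alexandrov metric \cite{LS}. Spheres can then be realised as convex surfaces and deformed by Minkowski addition, following Belegradek \cite{Be}.

As soon as $N>2$, surfaces are collapsed. The measure has a density with no a priori regularity, and the Gauss curvature may be negative. Bru\`e and Deng \cite{BD} recently proved that $\RCD$-spaces of essential dimension $2$ are topological surfaces, and that no new compact surface appears in nonnegative curvature. This settles which spaces occur for $N<3$ and leaves the following question.

\begin{Question}\label{q}
Do the moduli spaces remain contractible when $N>2$?
\end{Question}

To our knowledge, the answer was not known for the sphere or the projective plane for any $N>2$.

\subsection{Basic definitions}

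\begin{Definition}
An \emph{$\RCD(0,N)$-structure} on a compact topological space $X$ consists of a distance $\dd$ inducing the topology and a finite measure $\m$ of full support, such that $(X,\dd,\m)$ is an $\RCD(0,N)$-space. The isomorphism classes of such structures form the \emph{moduli space} $\M_{0,N}(X)$. It carries the measured Gromov--Hausdorff (mGH) topology.
\end{Definition}

If $N<3$, the essential dimension \cite{BS} is at most $2$. It equals $2$ unless $X$ is a point, an interval or a circle \cite{KL}. In essential dimension $2$, the limit
\[
\rho(x)\coloneqq\lim_{r\to0}\frac{\m(B_r(x))}{\pi r^2}
\]
exists in $(0,\infty)$ for $\m$-a.e.\ $x$ (see \cite[Theorem 4.1]{AHT}).

\begin{Notation}
We set $\sigma\coloneqq1/\rho$, $\mu\coloneqq\sigma\m$, $f\coloneqq\log\sigma$ and $F\coloneqq f-\fint_Xf\dm$. The integrability of $f$ is proved in Lemma \ref{integrability}. For $t\in[0,1]$, we define
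\begin{equation}\label{dt}
\dd_t(x,y)\coloneqq\sup\{u(x)-u(y):u\in W^{1,2}\cap C(X),\ |\nabla u|\le e^{-tF/2}\text{ a.e.}\}.
\end{equation}
\end{Notation}

For a smooth weighted surface $(X,g,\rho\,\mathrm{vol}_g)$, this is a constant multiple of the distance of $\rho^tg$.

\subsection{Main results}

\begin{Theorem}\label{A}
Let $2\le N<3$, and let $X$ be a compact topological space that admits an $\RCD(0,N)$-structure and is not homeomorphic to the closed disc. Then $\M_{0,N}(X)$ is contractible. If moreover $X$ is a surface, then $\M_{0,2}(X)$ is a strong deformation retract of $\M_{0,N}(X)$.
\end{Theorem}

The substantial cases are $\Sp^2$ and $\RP$. They follow from a structure theorem, which assumes no regularity beyond the $\RCD$ condition.

\begin{Theorem}\label{B}
Let $2<N<3$, let $X$ be $\Sp^2$ or $\RP$, and let $(X,\dd,\m)$ be an $\RCD(0,N)$-structure.
\begin{itemize}
\item[(i)] For every $t\in[0,1]$, $(X,\dd_t,\m)$ is an $\RCD(0,N)$-structure, and $\dd_t$ is bi-H\"older equivalent to $\dd=\dd_0$.
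\item[(ii)] $(X,\dd_1,\m)$ is an $\RCD(0,2)$-space. Hence $\dd_1$ has nonnegative curvature in the Alexandrov sense, and $\m$ is a multiple of its area measure.
\item[(iii)] If $(X,\dd,\m)$ is an $\RCD(0,2)$-space, then $\dd_t=\dd$ for every $t$.
\item[(iv)] The map $(t,[X,\dd,\m])\mapsto[X,\dd_t,\m]$ is continuous on $[0,1]\times\M_{0,N}(X)$.
\end{itemize}
\end{Theorem}

\begin{Remark}
A complete answer to Question \ref{q} for surfaces would cover every surface and every finite $N$. We do not obtain it. Two cases remain open: the disc for $N>2$, and $\Sp^2$ and $\RP$ for $N\ge3$. The other surfaces are treated for all $N$ in Section \ref{infinite}.

Theorem \ref{B} itself fails on the disc. The flat unit disc with $\rho=(1-|x|^2)^{N-2}$ is an $\RCD(0,N)$-space, but $\rho^tg$ shrinks its boundary to a point for every $t>0$.
\end{Remark}

\subsection{Sketch of the proofs}

Write $N=2+\theta$. On a smooth closed surface with Gauss curvature $K$, the $\RCD(0,N)$ condition reads
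\[
T\coloneqq Kg+\Hess f-\theta^{-1}df\otimes df\ge0.
\]
Replace $g$ by $e^{-tf}g$ and keep the measure. The new tensor is bounded below by
\[
(1-t)\,T+\tfrac t2(\tr T)\,g+\tfrac t2\big(\theta^{-1}-1+t\big)|df|^2g,
\]
which is nonnegative for $\theta\le1$.

In the nonsmooth setting we have no bound on $\Delta f$, so the transformation formulas of Han and Sturm \cite{HS} do not apply. Instead we recover $\tr T$ by applying the Bochner inequality to a vector field $V$ and to its rotation $JV$ by a right angle. The main difficulty is to show that $JV$ is again a Sobolev vector field (Theorem \ref{rotation}). This rests on two integration by parts formulas for $\mu$.

The first formula (Section \ref{density}) expresses $\tr\nabla V-\dv V$ as the derivative of $f$ along $V$. Related trace identities appear in \cite{Ho1,BGHZ,BG}, and an identity for the logarithmic density is used by Ren \cite{Re}. We give a direct proof of the version we need.

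The second formula is Stokes' theorem (Proposition \ref{stokes}). It is the step that uses the absence of boundary. Compare the orientation forms of \cite{Ho2} and the metric fundamental classes of \cite{BMW}. As in \cite{LS,BD}, we exploit the fact that a geodesic in a surface has two sides.

\subsection*{Organisation of the paper}
Section \ref{prelim} collects the results we quote. Sections \ref{density} and \ref{sphere} contain the calculus, and Section \ref{conformal} constructs the deformation. In Section \ref{moduli} we treat the moduli spaces case by case.

\section{Preliminaries}\label{prelim}

In Sections \ref{prelim}--\ref{conformal}, $N=2+\theta$ with $0<\theta<1$, and $(X,\dd,\m)$ is a compact $\RCD(0,N)$-space of essential dimension $2$. Lebesgue spaces, $\dv$ and $\Delta$ refer to $\m$. We use the calculus of \cite{Gi}, including its test functions and test vector fields, and we identify vector fields with $1$-forms. The tangent module has dimension $2$.

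\subsection{Functions, geodesics and blow-ups}

The space satisfies the Bishop--Gromov and Poincar\'e inequalities. Since $N<4$, we have $W^{1,2}\subset L^4$. Moreover, if $|\nabla u|\in L^4$, then $u$ has a continuous representative, and
\begin{equation}\label{morrey}
|u(x)-u(y)|\le Cr\Big(\fint_{B_{Cr}(x)}|\nabla u|^4\dm\Big)^{1/4},\qquad r=\dd(x,y),
\end{equation}
with $C=C(N)$ (see \cite{HK}). If $|\nabla u|\le1$, this representative is $1$-Lipschitz. The heat flow $P_s$ maps bounded functions to test functions, and $|\nabla P_su|^2\le P_s|\nabla u|^2$.

At a.e.\ point $x$, the tangent space is $\R^2$ with a multiple of the Lebesgue measure. Given a Lipschitz function $u$, at a.e.\ $x$ every blow-up of $u-u(x)$ is linear with slope $|\nabla u|(x)$ (see \cite[Theorem 10.2]{Ch}).

Almost every pair $(x,y)$ is joined by a unique geodesic $\gamma_{xy}\colon[0,1]\to X$. For Borel $G\ge0$ and $t\in(0,1]$, the measure contraction property gives
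\begin{equation}\label{mcp}
\int_{B_r(x)}G(\gamma_{xy}(t))\dm(y)\le t^{-N}\int_{B_{tr}(x)}G\dm.
\end{equation}
We use this from $x$ when $t\ge1/2$ and from $y$ otherwise. This gives, for all $r$ and $t$,
\begin{equation}\label{segment}
\int_X\fint_{B_r(x)}G(\gamma_{xy}(t))\dm(y)\dm(x)\le C(N)\int_XG\dm.
\end{equation}

We need two results of Deng. Write $\dd_x=\dd(x,\cdot)$.

\begin{Theorem}[{\cite[Proposition 3.23 and Section 5]{De}}]\label{deng}\
\begin{itemize}
\item[(i)] If $V$ is a test vector field, then for a.e.\ $(x,y)$,
\[
\big|\ip V{\nabla\dd_y}(x)+\ip V{\nabla\dd_x}(y)\big|\le\dd(x,y)\int_0^1|\nabla V|(\gamma_{xy}(t))\,dt.
\]
\item[(ii)] Let $\gamma\colon[0,1]\to X$ be the unique geodesic between its endpoints, and let $\delta>0$. There is $C$ such that $\m(B_r(\gamma(s)))\le C\m(B_r(\gamma(t)))$ for all $s,t\in[\delta,1-\delta]$ and all small $r$.
\end{itemize}
\end{Theorem}

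\subsection{Vector fields and the Bochner inequality}\label{fields}

Let $H^{1,2}_C$ and $H^{1,2}_H\subset H^{1,2}_C$ be the closures of the test vector fields in the graph norms of $\nabla$ and of $(\dv,d)$, respectively. We regard $\nabla V$ as the endomorphism $W\mapsto\nabla_WV$ and set
\[
b(V)\coloneqq\tr\nabla V-\dv V.
\]
Han \cite{Ha} proved that Gigli's Ricci measure satisfies $\mathbf{Ric}(V,V)\ge\theta^{-1}b(V)^2\m$. After integration by parts, this says that
\begin{multline}\label{bochner}
R(V,\varphi)\coloneqq\int\ip{\nabla\varphi}{(\dv V)V-\nabla_VV}\\
+\varphi\Big[(\dv V)^2-\tr\big((\nabla V)^2\big)-\frac{b(V)^2}\theta\Big]\dm\ge0
\end{multline}
for test $V$ and test $\varphi\ge0$. Since $|\nabla|V||\le|\nabla V|$, the space $H^{1,2}_C$ embeds in $L^4$. So \eqref{bochner} extends to all $V\in H^{1,2}_H$ and, using $P_s$, to all bounded $\varphi\ge0$ with $|\nabla\varphi|\in L^4$. Taking $\varphi=1$ gives
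\begin{equation}\label{gaffney}
\int|\nabla V|^2+\theta^{-1}b(V)^2\dm\le\int(\dv V)^2+|dV|^2\dm.
\end{equation}

The next lemma uses $\theta<1$ through the perturbation argument of Cordes \cite{Co}.

\begin{Lemma}\label{cordes}
We have $H^{1,2}_C=H^{1,2}_H\eqqcolon H$, and $\|b(V)\|_2\le C(N)\|\nabla V\|_2$ on $H$. For every Borel function $\tau\colon X\to[0,1]$, the operator $u\mapsto\Delta u+\tau b(\nabla u)$ maps $D(\Delta)$ onto a closed hyperplane of $L^2$.
\end{Lemma}

\begin{proof}
For test $V$, \eqref{gaffney} gives $\|b(V)\|_2\le\sqrt\theta\,(\|b(V)\|_2+C\|\nabla V\|_2)$. This proves the estimate and the equivalence of the two graph norms.

For $u\in D(\Delta)$, we have $\nabla u\in H$ and $\|b(\nabla u)\|_2\le\sqrt\theta\|\Delta u\|_2$. Hence the operator $S\psi\coloneqq\tau b(\nabla\Delta^{-1}(\psi-\fint\psi))$ has norm less than $1$ on $L^2$. The range in question is the image of the mean-zero functions under the isomorphism $\mathrm{id}+S$.
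\end{proof}

For $V\in H$, we have $\nabla V=0$ a.e.\ on $\{V=0\}$. If $g\in W^{1,2}\cap L^\infty$ and $|\nabla g||V|\in L^2$, then $gV\in H$, the Leibniz rules hold, and $b(gV)=g\,b(V)$. This is standard for bounded $V$. The general case follows by considering $\min(1,k/|V|)V$.

The Hodge Laplacian on $1$-forms has discrete spectrum and bounded eigenfields (see \cite{Br} and \cite{HZ}). We fix an orthonormal basis of eigenfields, each of which is a gradient or is divergence-free. By \eqref{gaffney}, the kernel consists of parallel fields, so it has dimension at most $2$. If $U$ is a divergence-free eigenfield with eigenvalue $\lambda>0$, then $\beta=dU/\lambda$ satisfies
\begin{equation}\label{potential}
\int\ip\beta{dW}\dm=\int\ip UW\dm\qquad\text{for all }W\in H.
\end{equation}
The corresponding forms $dU/\sqrt\lambda$ are orthonormal. Expanding in the basis shows two things. First, $d(H)$ is closed in $L^2$. Second, \eqref{potential} has a solution $\beta\in L^2$ for every divergence-free $U\in L^2$ orthogonal to the kernel.

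\subsection{Convergence}

Let $(X_n,\dd_n,\m_n)\to(X,\dd,\m)$ be an mGH convergent sequence of compact $\RCD(0,N)$-spaces. Fix Borel $o(1)$-isometries $\iota_n\colon X_n\to X$ with $(\iota_n)_*\m_n\rightharpoonup\m$. We say that $g_n\to g$ \emph{in measure} if $(\iota_n,g_n)_*\m_n\rightharpoonup(\mathrm{id},g)_*\m$ on $X\times\R$.

This notion is preserved by continuous functions of finitely many sequences. For sequences bounded in some $L^p$ with $p>2$, it is the usual strong $L^2$-convergence. We use the following facts from \cite{GMS,AH}.
\begin{itemize}
\item[(C1)] A sequence $g_n$ bounded in $W^{1,2}$ subconverges in measure to some $g\in W^{1,2}$. Along the subsequence, for every continuous $\varphi\ge0$,
\[
\int\varphi|\nabla g|^2\dm\le\liminf\int(\varphi\circ\iota_n)|\nabla g_n|^2\dm_n.
\]
\item[(C2)] Let $u=P_s\psi$, with $s>0$ and $\psi$ continuous. There are uniformly bounded and uniformly Lipschitz test functions $u_n\to u$ such that $\Delta u_n\to\Delta u$ in $L^2$. For two such sequences, $\ip{\nabla u_n}{\nabla u_n'}\to\ip{\nabla u}{\nabla u'}$ in measure. For $g_n\to g$ as in (C1), $\ip{\nabla u_n}{\nabla g_n}\to\ip{\nabla u}{\nabla g}$ weakly in $L^2$.
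\end{itemize}

\section{The density of the reference measure}\label{density}

Let $C^1_b$ be the space of $C^1$ functions on $\R$ that are bounded and have bounded derivative.

\begin{Proposition}\label{star}
For every $\Phi\in C^1_b$ and $V\in H$,
\[
\int\Phi(f)\dv V\dm=-\int\Phi'(f)\,b(V)\dm.
\]
\end{Proposition}

\begin{proof}
We may assume that $V$ is a test vector field. Set
\[
\eta_r(x,y)\coloneqq\Big(1-\frac{\dd(x,y)}r\Big)_+,\qquad k_r(x)\coloneqq\int\eta_r(x,y)\dm(y),\qquad f_r\coloneqq-\log\frac{3k_r}{\pi r^2}.
\]
Then $f_r$ is Lipschitz, $f_r\to f$ a.e., and $k_r(x)\ge c(N)\m(B_r(x))$. We have $\int\Phi(f_r)\dv V\dm=-\int\Phi'(f_r)\ip V{\nabla f_r}\dm$. So it suffices to show that, along a fixed sequence $r\to0$, the functions $\ip V{\nabla f_r}$ are bounded in $L^2$ and converge a.e.\ to $b(V)$.

Differentiating in $x$ and integrating by parts in $y$, we get
\begin{multline*}
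\ip V{\nabla f_r}(x)+\frac1{k_r(x)}\int\eta_r(x,\cdot)\dv V\dm\\
=\frac1{rk_r(x)}\int_{B_r(x)}\ip V{\nabla\dd_y}(x)+\ip V{\nabla\dd_x}(y)\dm(y).
\end{multline*}
By Theorem \ref{deng}(i), the right side is at most $C\fint_{B_r(x)}\int_0^1|\nabla V|(\gamma_{xy}(t))\,dt\dm(y)$ in absolute value. The $L^2$ bound follows from Jensen's inequality and \eqref{segment}. By \eqref{mcp}, the same quantity is at most
\[
C\int_0^1t^{-N}\,\frac{\m(B_{tr}(x))}{\m(B_r(x))}\fint_{B_{tr}(x)}|\nabla V|\dm\,dt.
\]
At a.e.\ $x$, once $r$ is small, the ratio of measures is at most $2t^2$ for all $t$. Since $t^{-\theta}$ is integrable, Lebesgue differentiation gives
\[
E(V)\coloneqq\limsup_{r\to0}\big|\ip V{\nabla f_r}-b(V)\big|\le C|\nabla V|\quad\text{a.e.}
\]

The map $E$ is subadditive, and $E(gV)=|g|E(V)$ for test functions $g$. Take finitely many test functions $g_i$, test vector fields $V_i$ and rational numbers $c_i$. The estimate for $V-\sum_i(g_i-c_i)V_i$ gives
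\[
E(V)\le C\Big|\nabla V-\sum_iV_i\otimes dg_i\Big|+C\sum_i|g_i-c_i|\,|\nabla V_i|\quad\text{a.e.}
\]
At a.e.\ $x$ we may let $c_i\to g_i(x)$, which removes the last sum. The tensors $\sum_iV_i\otimes dg_i$ are dense in $L^2$. Hence $E(V)=0$ a.e.
\end{proof}

The next proof follows the $L^2$ method for variance inequalities of convex measures (see e.g.\ \cite{Ng}).

\begin{Lemma}\label{integrability}
We have $f\in L^2$ and $\fint e^{2|F|}\dm\le C(N)$. In particular, $\rho,\sigma\in L^2$. Moreover, $\int\tr\nabla V\,d\mu=0$ for every $V\in H$, and
\begin{equation}\label{range1}
\{\tr\Hess u:u\in D(\Delta)\}=\Big\{\psi\in L^2:\int\psi\,d\mu=0\Big\}.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that $\m(X)=1$. Given $\Phi\in C^1_b$, solve $\Delta u=\Phi(f)-\int\Phi(f)\dm$. Proposition \ref{star} with $V=\nabla u$ gives $\|\Delta u\|_2^2\le\sqrt\theta\,\|\Phi'(f)\|_2\|\Delta u\|_2$. That is,
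\[
\Var\Phi(f)\le\theta\|\Phi'(f)\|_2^2.
\]
Taking $\Phi(s)=k\arctan(s/k)$ and letting $k\to\infty$, we find $f\in L^2$ and $\|F\|_2\le1$.

Next take $\Phi(f)=G\coloneqq(e^{\mp F}+1/k)^{-1}$, for which $|\Phi'|\le\Phi$. For $s>0$, we obtain
\[
\sqrt{1-\theta}\,\|G\|_2\le\int G\dm\le e^s+\m(|F|>s)^{1/2}\|G\|_2\le e^s+\|G\|_2/s.
\]
Choose $s=2/\sqrt{1-\theta}$ and let $k\to\infty$. This bounds $\|e^{\pm F}\|_2$.

By dominated convergence, Proposition \ref{star} now holds for $\Phi=\exp$. This is the identity $\int\tr\nabla V\,d\mu=0$, and it gives one inclusion in \eqref{range1}. Both sides of \eqref{range1} are hyperplanes, by Lemma \ref{cordes} with $\tau=1$.
\end{proof}

\section{Calculus on the 2-sphere}\label{sphere}

In this section, $X$ is homeomorphic to $\Sp^2$ and is given an orientation.

\subsection{The area form and stream functions}

Partition $X$, up to a null set, into Borel sets $E_j$, with Lipschitz maps $\kappa^j\colon X\to\R^2$ such that $d\kappa^j_1\wedge d\kappa^j_2\ne0$ on $E_j$. For a.e.\ $z\in E_j$, we compose $\kappa^j$ with an affine map to obtain a map $\kappa$ with $\kappa(z)=0$ and $\ip{\nabla\kappa_i}{\nabla\kappa_l}(z)=\delta_{il}$.

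All blow-ups of $\kappa$ at $z$ are isometries of $\R^2$. So, as $\varepsilon\to0$, the map $\kappa/\varepsilon$ is an $o(1)$-isometry from $(B_{6\varepsilon}(z),\dd/\varepsilon)$ to $B_6(0)$. The image of $\varepsilon^{-2}\m|_{B_{6\varepsilon}(z)}$ under this map converges to $\rho(z)\mathcal L^2|_{B_6(0)}$.

In particular, $z$ is an isolated zero of $\kappa$. Lift a fine polygon on the circle of radius $5$ to a closed broken geodesic. This is a small loop, avoiding $z$, whose image under $\kappa$ winds once around $0$. Hence the local degree of $\kappa$ at $z$ is $\pm1$. We choose the affine map so that it is $+1$, and we set $\omega(z)\coloneqq d\kappa_1\wedge d\kappa_2(z)$.

This defines a unit $2$-form $\omega$. It is measurable, because the local degree of $\kappa^j$ is a pointwise limit of winding numbers along coordinate circles.

\begin{Notation}
We define the rotation $J$ by $\ip{JV}W=\ip\omega{V\wedge W}$, and we set $\curl V\coloneqq\ip\omega{dV}$.
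\end{Notation}

\begin{Lemma}\label{stream}
Let $\Omega\subset X$ be open and connected. Let $\beta=v\sigma\omega$ be an $L^2$ form and let $U$ be a bounded vector field. Assume that
\begin{equation}\label{weak}
\int\ip\beta{dg\wedge du}\dm=\int g\ip U{\nabla u}\dm
\end{equation}
for all Lipschitz $g,u$ with $\operatorname{spt}g\subset\Omega$.
\begin{itemize}
\item[(i)] If $U=0$, then $v$ is a.e.\ constant on $\Omega$.
\item[(ii)] If $\Omega=X$, then $v\in W^{1,2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
\underline{A homotopy estimate.} Fix $\zeta\in C_c^\infty(B_1(0))$ with integral $1$. Let $O\subset\Omega$ be open. For a locally Lipschitz map $G\colon O\to\R^2$ such that $\{|G|\le1\}$ is compact, set
\[
\mathcal I(G)\coloneqq\int_O\zeta(G)\ip\beta{dG_1\wedge dG_2}\dm.
\]
Along a segment $G^s=(1-s)G^0+sG^1$, the Leibniz rule gives
\[
\partial_s\big(\zeta(G)\,dG_1\wedge dG_2\big)=d\big(\zeta(G)\partial_sG_1\big)\wedge dG_2-d\big(\zeta(G)\partial_sG_2\big)\wedge dG_1.
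\]
If all the sets $\{|G^s|\le1\}$ lie in a compact set $Q\subset O$, then \eqref{weak} yields
\begin{equation}\label{homotopy}
|\mathcal I(G^1)-\mathcal I(G^0)|\le C\|U\|_\infty\int_Q|G^1-G^0|\big(|\nabla G^0|+|\nabla G^1|\big)\dm.
\end{equation}

\underline{Maps adapted to a geodesic.} Let $\gamma\colon[0,\ell]\to\Omega$ be a unit speed geodesic, unique between its endpoints. By the Schoenflies theorem, some neighbourhood $O\subset\Omega$ of $\gamma((0,\ell))$ has positively oriented topological coordinates $(\xi_1,\xi_2)$ with $O\cap\gamma=\{\xi_2=0\}$ and $\xi_1(\gamma(t))=t$. For $t\in(0,\ell)$, define on $O$
\[
G_t\coloneqq\big(\dd(\gamma(0),\cdot)-t,\ \operatorname{sign}(\xi_2)\,\dd(\cdot,\gamma)\big).
\]
Both components are locally $1$-Lipschitz. If $\gamma(s)$ is a nearest point to $x$ on $\gamma$, then $|s-\dd(\gamma(0),x)|\le\dd(x,\gamma)$. Therefore
\begin{equation}\label{proper}
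\dd(x,\gamma(t))\le3|G_t(x)|.
\end{equation}
The segment from $G_t$ to $(\xi_1-t,\xi_2)$ vanishes only at $\gamma(t)$. So $G_t$ has local degree $1$ there.

\underline{Recovering $v$.} Call $z$ \emph{good} if it has a map $\kappa$ as above and is a Lebesgue point of $\ip\beta{d\kappa_1\wedge d\kappa_2}$ with value $v(z)\sigma(z)$. Almost every point is good. We claim that
\begin{equation}\label{recover}
\lim_{\varepsilon\to0}\mathcal I(G_t/\varepsilon)=v(z)\qquad\text{if }z=\gamma(t)\text{ is good}.
\end{equation}

By the Arzel\`a--Ascoli theorem, every sequence $\varepsilon\to0$ has a subsequence for which there is a smooth map $\Psi\colon\R^2\to\R^2$ with $|G_t/\varepsilon-\Psi(\kappa/\varepsilon)|\le1/5$ on $B_{6\varepsilon}(z)$. By \eqref{proper}, we can apply \eqref{homotopy} on this ball with $Q=\overline B_{4\varepsilon}(z)$. Since $\m(Q)=O(\varepsilon^2)$, we get $\mathcal I(G_t/\varepsilon)-\mathcal I(\Psi(\kappa/\varepsilon))=O(\varepsilon)$.

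By \eqref{proper} again, $|\Psi|>1$ on $B_6(0)\setminus B_4(0)$. The winding number of $\Psi$ along $\partial B_5(0)$ is $1$, because $G_t$ and $\kappa$ both have local degree $1$. Thus
\[
\mathcal I(\Psi(\kappa/\varepsilon))\to v(z)\sigma(z)\rho(z)\int_{B_5(0)}\zeta(\Psi)\det D\Psi\,d\mathcal L^2=v(z),
\]
which proves \eqref{recover}.

\underline{Conclusion.} Assume that $\gamma(s)$, $\gamma(t)$ and a.e.\ point of $\gamma$ are good, where $0<s<t<\ell$. By \eqref{homotopy} and \eqref{proper}, for small $\varepsilon$,
\[
|\mathcal I(G_t/\varepsilon)-\mathcal I(G_s/\varepsilon)|\le C\|U\|_\infty\int_s^t\frac{\m(B_{4\varepsilon}(\gamma(r)))}{\varepsilon^2}\,dr.
\]
The integrand is uniformly bounded, by Theorem \ref{deng}(ii) and because $\gamma(s)$ is good. Hence
\[
|v(\gamma(t))-v(\gamma(s))|\le C\|U\|_\infty\int_s^t\rho(\gamma(r))\,dr.
\]

Fix $\delta\in(0,1/2)$. By \eqref{segment} and Fubini's theorem, this estimate applies to the points $\gamma_{xy}(\delta)$ and $\gamma_{xy}(1-\delta)$ for a.e.\ $(x,y)$ with $\gamma_{xy}\subset\Omega$. By \eqref{segment} and Lusin's theorem, the values of $v$ at these two points converge in $\m\otimes\m$-measure to $v(x)$ and $v(y)$ as $\delta\to0$. So, for a.e.\ such pair,
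\[
|v(x)-v(y)|\le C\|U\|_\infty\,\dd(x,y)\int_0^1\rho(\gamma_{xy}(t))\,dt.
\]
This proves (i). If $\Omega=X$, then \eqref{segment} and $\rho\in L^2$ give
\[
\sup_{r>0}\ r^{-2}\int_X\fint_{B_r(x)}|v(x)-v(y)|^2\dm(y)\dm(x)<\infty.
\]
On a doubling space with a Poincar\'e inequality, this implies $v\in W^{1,2}$ (see \cite{KM}).
\end{proof}

Note that \eqref{potential} implies \eqref{weak} for all Lipschitz $g,u$. To see this, take $W=P_sg\,\nabla P_su$ and let $s\to0$.

\subsection{The Stokes formula}

\begin{Proposition}\label{stokes}
We have $\{\curl V:V\in H\}=\{\psi\in L^2:\int\psi\,d\mu=0\}$.
\end{Proposition}

\begin{proof}
The space $d(H)$ is closed. By Lemma \ref{stream}(i), its orthogonal complement is contained in $\R\,\sigma\omega$. So it suffices to prove that
\begin{equation}\label{closed}
\int\ip\omega{dg\wedge du}\,d\mu=0\qquad\text{for all Lipschitz }g,u.
\end{equation}
Call a point \emph{exceptional} if it has no neighbourhood $\Omega$ such that \eqref{closed} holds whenever $\operatorname{spt}g\subset\Omega$.

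\underline{There are at most three exceptional points.} Suppose that $x_0,\dots,x_3$ are distinct exceptional points. Identify $X$ topologically with the round sphere. For $i=1,2,3$, choose open discs $D_i$ centred at $x_i$, with disjoint closures that miss $x_0$. Choose concentric open annuli $A_i$ with $\overline A_i\subset D_i\setminus\{x_i\}$. Let $\alpha_i\colon D_i\setminus\{x_i\}\to\R/\mathbb Z$ be a locally $\dd$-Lipschitz approximation of the angular coordinate.

Let $V_i$ be the component of $\mathbf 1_{A_i}\nabla\alpha_i$ orthogonal in $L^2$ to $\{\mathbf 1_{A_i}\nabla g:g\text{ Lipschitz}\}$. Then $V_i$ vanishes outside $A_i$, it is divergence-free on $X$, and $\int\ip{V_i}{\nabla\alpha_i}\dm=\|V_i\|_2^2$.

We have $V_i\ne0$. Otherwise, $\nabla g_n\to\nabla\alpha_i$ in $L^2(A_i)$ for some Lipschitz functions $g_n$. By the Poincar\'e inequality, on each small ball $g_n$ converges modulo constants to a real lift of $\alpha_i$. Following a chain of such balls around $A_i$, we find that $\alpha_i$ has degree $0$, which is false.

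Some nontrivial combination $U=\sum c_iV_i$ is orthogonal to the parallel fields. Let $\beta\in L^2$ solve \eqref{potential}. By Lemma \ref{stream}(i), $\beta$ is a constant multiple of $\sigma\omega$ on each of the four components of $X\setminus\bigcup\overline A_i$. Each component contains an exceptional point, so all four constants vanish.

Take a Lipschitz function $\chi$ with compact support in $D_i\setminus\{x_i\}$, equal to $1$ near $\overline A_i$. By a partition of unity, $\chi\,d\alpha_i$ is a finite sum of forms $g\,du$. Hence
\[
c_i\|V_i\|_2^2=\int\chi\ip U{\nabla\alpha_i}\dm=\int\ip\beta{d\chi\wedge d\alpha_i}\dm=0
\]
for every $i$, a contradiction.

\underline{The exceptional points are removable.} By a partition of unity, \eqref{closed} holds if $g$ vanishes near the exceptional points. It therefore holds if $u$ is constant near each of them, since we can then cut off $g$ without changing $dg\wedge du$. Any Lipschitz function $u$ agrees with such a function outside arbitrarily small balls, with a uniform Lipschitz constant. Since $\mu$ is finite and has no atoms, \eqref{closed} follows.
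\end{proof}

Applying Lemma \ref{integrability} and Proposition \ref{stokes} to $gW$, we obtain
\begin{equation}\label{ibp}
\begin{split}
\int g\tr\nabla W\,d\mu&=-\int\ip{\nabla g}W\,d\mu,\\
\int g\curl W\,d\mu&=-\int\ip{J\nabla g}W\,d\mu.
\end{split}
\end{equation}
These formulas hold for $W\in H$ and Lipschitz $g$. By truncating $g$, they also hold for bounded $W\in H$ and $g\in W^{1,2}$ with $\sigma g\in L^2$.

\subsection{Rotation of Sobolev vector fields}

\begin{Theorem}\label{rotation}
If $V\in H$, then $JV\in H$ and $\nabla(JV)=J\nabla V$.
\end{Theorem}

\begin{proof}
Let $V$ be a test vector field. By Lemma \ref{integrability} and Proposition \ref{stokes}, there is $W\in H$ with $\curl W=\tr\nabla V$. By \eqref{range1}, we can add a gradient to $W$ so that also $\tr\nabla W=-\curl V$. Set $Y\coloneqq JV-W\in L^4$. By \eqref{ibp},
\begin{equation}\label{Y}
\int\ip Y{\nabla g}\,d\mu=\int g\,(\curl V+\tr\nabla W)\,d\mu=0\qquad\text{for Lipschitz }g.
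\end{equation}

Let $U$ be a divergence-free eigenfield with eigenvalue $\lambda>0$, and write $dU/\lambda=v\sigma\omega$. Then $\sigma v\in L^2$, and $v\in W^{1,2}$ by Lemma \ref{stream}(ii). Comparing \eqref{potential} with \eqref{ibp} on test vector fields gives $U=-\sigma J\nabla v$. Consequently,
\begin{align*}
\int\ip U{JV}\dm&=-\int\ip{\nabla v}V\,d\mu=\int v\tr\nabla V\,d\mu\\
&=\int v\curl W\,d\mu=\int\ip UW\dm.
\end{align*}
So $Y$ is orthogonal to every such $U$. Hence $Y=\nabla u+Y_0$, where $u\in W^{1,2}$ and $Y_0\in H$ is parallel. In particular, $|\nabla u|\in L^4$.

By \eqref{ibp} and \eqref{Y}, we have $\int\ip{\sigma\nabla u}{\nabla P_su}\dm=0$. Here $\sigma\nabla u\in L^{4/3}$, and $\nabla P_su\to\nabla u$ weakly in $L^4$ as $s\to0$. Thus $\nabla u=0$, and $JV=W+Y_0\in H$.

Differentiating $|JV|^2=|V|^2$ and $\ip{JV}V=0$ gives $\nabla(JV)=J\nabla V$ on $\{V\ne0\}$. Both sides vanish a.e.\ on $\{V=0\}$. So $J$ preserves the $H^{1,2}_C$ norm of test vector fields, and the general case follows by density.
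\end{proof}

\begin{Lemma}\label{chain}
There is a measurable vector field $Z$ such that, for every $V\in H$,
\[
b(V)=\ip ZV,\qquad\big\||Z||V|\big\|_2\le C(N)\|\nabla V\|_2.
\]
For $\Phi\in C^1_b$ and $V\in H$, we have $\Phi(f)V\in H$ and
\[
\nabla(\Phi(f)V)=\Phi(f)\nabla V+\Phi'(f)\,V\otimes Z.
\]
\end{Lemma}

\begin{proof}
For test vector fields $V$ and $W$, apply $b$ to the identity $|V|^2W=\ip VWV+\ip{JV}WJV$. On $\{V\ne0\}$, this gives $b(W)=\ip ZW$ with
\[
Z=\frac{b(V)V+b(JV)JV}{|V|^2}.
\]
Test vector fields generate the tangent module, so this defines $Z$ consistently a.e. By density, $b(V)=\ip ZV$ on $H$. The estimate follows from $|Z|^2|V|^2=b(V)^2+b(JV)^2$ and Lemma \ref{cordes}.

Now let $V\in H$, and set $\chi\coloneqq\min(1,|V|/\varepsilon)$ and $g\coloneqq\chi\Phi(f)$. The vector field $G\coloneqq\Phi(f)\nabla\chi+\chi\Phi'(f)Z$ is in $L^2$. Proposition \ref{star}, applied to $\chi W$, gives $\int g\dv W\dm=-\int\ip GW\dm$ for every bounded $W\in H$.

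Take $W=\nabla e_i$, where $(e_i)$ is an orthonormal basis with $\Delta e_i=-\lambda_ie_i$. Bessel's inequality gives $\sum\lambda_i(\int ge_i\dm)^2\le\|G\|_2^2$. So $g\in W^{1,2}$, and then $\nabla g=G$. Since $|\nabla\chi||V|\le|\nabla V|\mathbf 1_{\{0<|V|<\varepsilon\}}$, we have $gV\in H$, and we can let $\varepsilon\to0$ in the Leibniz rule.
\end{proof}

\section{Conformal deformations}\label{conformal}

\subsection{Approximation lemmas}

\begin{Definition}
Let $h>0$ satisfy $h,1/h\in L^4$. A distance $\dd'$ is a \emph{conformal change of $\dd$ by $h$} if $(X,\dd',\m)$ is an $\RCD(0,N)$-structure on $X$ and:
\begin{itemize}
\item[(a)] every $\dd$-Lipschitz $u$ belongs to $W^{1,2}(\dd')$, with $|\nabla u|'\le|\nabla u|/h$;
\item[(b)] every $\dd'$-Lipschitz $u$ belongs to $W^{1,2}(\dd)$, with $|\nabla u|\le h|\nabla u|'$.
\end{itemize}
Here $|\nabla u|'$ is the minimal weak upper gradient for $\dd'$.
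\end{Definition}

The definition is symmetric under $(\dd,\dd',h)\mapsto(\dd',\dd,1/h)$.

\begin{Remark}\label{extend}
Suppose that (a) holds for all $u=P_s\psi$ with $\psi$ continuous. Then it holds for all $u\in W^{1,2}(\dd)$ with $|\nabla u|\in L^4$. Indeed, $u$ is continuous and $|\nabla P_su|/h\to|\nabla u|/h$ weakly in $L^2$. The claim follows from the lower semicontinuity of weak upper gradients.
\end{Remark}

\begin{Lemma}\label{basic}
Let $\dd'$ be a conformal change of $\dd$ by $h$.
\begin{itemize}
\item[(i)] A continuous function $u$ is $1$-Lipschitz for $\dd'$ if and only if $u\in W^{1,2}(\dd)$ and $|\nabla u|\le h$. In particular, $\dd'$ is unique.
\item[(ii)] We have $\dd'\le C\dd^{1-N/4}$ and $\dd\le C(\dd')^{1-N/4}$. The constant depends only on $N$ and on upper bounds for the $\dd$-diameter and for $\fint h^{\pm4}\dm$.
\item[(iii)] The density of $(X,\dd',\m)$ is $\rho'=\rho/h^2$.
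\end{itemize}
\end{Lemma}

\begin{proof}
Point (i) follows from (b) and Remark \ref{extend}. For the first inequality in (ii), apply \eqref{morrey} to $u=\dd'(x,\cdot)$ and use the Bishop--Gromov inequality. This also bounds the $\dd'$-diameter, so the second inequality follows by symmetry.

For (iii), let $x$ be a Lebesgue point of $h^4$ at which the tangent space is $\R^2$. By \eqref{morrey}, the functions $\dd'(x,\cdot)/r$ are locally equicontinuous on the spaces $(X,\dd/r,x)$. By the local form of the lower semicontinuity in (C1), any limit as $r\to0$ has gradient at most $h(x)$. Hence $\dd'(x,y)\le(h(x)+o(1))\dd(x,y)$ as $y\to x$. By symmetry, $\dd'(x,y)/\dd(x,y)\to h(x)$ for a.e.\ $x$, which gives (iii).
\end{proof}

\begin{Lemma}\label{stability}
Let $(X_n,\dd_n,\m_n)\to(X,\dd,\m)$ through maps $\iota_n$, and let $\dd_n'$ be a conformal change of $\dd_n$ by $h_n$. Assume that $h_n\to h$ in measure and that $\sup_n\|h_n^{\pm1}\|_4<\infty$. Then the conformal change $\dd'$ of $\dd$ by $h$ exists, and $(X_n,\dd_n',\m_n)\to(X,\dd',\m)$ through the same maps $\iota_n$.
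\end{Lemma}

\begin{proof}
By Lemma \ref{basic}(ii) and the Arzel\`a--Ascoli theorem, there are a subsequence and a distance $\dd'$, bi-H\"older equivalent to $\dd$, such that
\[
\sup_{x,y\in X_n}|\dd'(\iota_nx,\iota_ny)-\dd_n'(x,y)|\to0.
\]
Thus the maps $\iota_n$ realise an mGH convergence to $(X,\dd',\m)$, which is therefore an $\RCD(0,N)$-space. Convergence in measure has the same meaning for both sequences of spaces.

Let $u=P_s\psi$ and $u_n$ be as in (C2), for the distances $\dd$ and $\dd_n$. The functions $|\nabla u_n|^2/h_n^2$ are bounded in $L^2$ and converge in measure. By (C1) for the distances $\dd_n'$,
\[
\int\varphi\,(|\nabla u|')^2\dm\le\int\varphi\,\frac{|\nabla u|^2}{h^2}\dm\qquad\text{for all continuous }\varphi\ge0.
\]
With Remark \ref{extend}, this proves (a). Property (b) follows by symmetry. Since $\dd'$ is unique, the whole sequence converges.
\end{proof}

\subsection{Bounded conformal factors}

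We use the following criterion. Let $\mathcal E$ be a strongly local Dirichlet form on $L^2(X,\m)$, with $\mathcal E(1)=0$ and carr\'e du champ $\Gamma$. Assume that:
\begin{itemize}
\item its intrinsic distance is finite and induces the topology of $X$;
\item every $u$ with $\Gamma(u)\le1$ has a continuous representative;
\item it satisfies the Bakry--\'Emery condition $\mathrm{BE}(0,N)$.
\end{itemize}
Then the intrinsic distance gives an $\RCD(0,N)$-space. Its Sobolev space is the domain of $\mathcal E$, and its minimal weak upper gradient is $\sqrt{\Gamma(u)}$. This is proved in \cite{AGS} for $N=\infty$, and the dimension bound comes from \cite{EKS}.

\begin{Proposition}\label{bounded}
Let $X$ be homeomorphic to $\Sp^2$. Let $w\in C^2(\R)$ be bounded and satisfy
\begin{equation}\label{ode}
0<w'\le1,\qquad|w''|\le(\theta^{-1}-1)\,w'.
\end{equation}
Then the conformal change of $\dd$ by $e^{-w(F)/2}$ exists.
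\end{Proposition}

\begin{proof}
Set $a\coloneqq e^{w(F)}$, $\tau\coloneqq w'(F)$ and $\tau'\coloneqq w''(F)$. Consider the form $\mathcal E(u)=\int a|\nabla u|^2\dm$ on $W^{1,2}$, with generator $L$. Since $a^{\pm1}$ are bounded, its intrinsic distance is bi-Lipschitz equivalent to $\dd$, and functions with $a|\nabla u|^2\le1$ are Lipschitz. So we only have to check $\mathrm{BE}(0,N)$.

\underline{The domain of $L$.} If $u\in D(\Delta)$, then $a\nabla u\in H$ by Lemma \ref{chain}. Hence $u\in D(L)$ and $Lu=a(\Delta u+\tau b(\nabla u))$. By Lemma \ref{cordes}, $L(D(\Delta))$ is a hyperplane. It must be the whole space of mean-zero functions. Since the kernel of $L$ consists of the constants, $D(L)=D(\Delta)$.

\underline{The inequality to be proved.} Let $u\in D(L)$ with $Lu\in W^{1,2}$. Let $\varphi\in D(L)$ be nonnegative, with $\varphi$ and $L\varphi$ bounded. Set $V\coloneqq\nabla u$ and $A\coloneqq\Hess u$. We must show that
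\[
\Gamma_2\coloneqq\int\tfrac12a|V|^2L\varphi-\varphi\,a\ip V{\nabla Lu}\dm\ge\frac1N\int\varphi\,(Lu)^2\dm.
\]
We have $\nabla\varphi\in H\subset L^4$. By Lemma \ref{chain}, the function $a|V|^2=|\sqrt aV|^2$ has gradient $2aAV+a\tau|V|^2Z\in L^{4/3}$. Truncating this function and integrating by parts gives
\begin{equation}\label{gamma2}
\Gamma_2=\int\big\langle\nabla\varphi,\ a(Lu)V-a^2AV-\tfrac\tau2a^2|V|^2Z\big\rangle+\varphi\,(Lu)^2\dm.
\end{equation}

We compare \eqref{gamma2} with the Bochner inequality \eqref{bochner} for the vector fields
\[
W_1\coloneqq\sqrt{p_1}\,V,\qquad W_2\coloneqq\sqrt{p_2}\,JV,\qquad\text{where }p_1\coloneqq a^2(1-\tfrac\tau2),\quad p_2\coloneqq a^2\tfrac\tau2.
\]
By \eqref{ode}, each $\sqrt{p_i}$ is a $C^1_b$ function of $F$. So $W_1,W_2\in H$ by Theorem \ref{rotation} and Lemma \ref{chain}.

\underline{The computation.} Let $(E,p)$ be $(V,p_1)$ or $(JV,p_2)$. Write $M=\nabla E$, $e=\ip ZE$ and $P_E=(\tr M-e)E-ME$. By Lemma \ref{chain}, the integrand of $R(\sqrt p\,E,\varphi)$ is
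\begin{equation}\label{integrand}
p\ip{\nabla\varphi}{P_E}+\varphi\Big\{p\Big[(\tr M-e)^2-\tr(M^2)-\frac{e^2}\theta\Big]+p'\ip Z{P_E}\Big\}.
\end{equation}
Here $p'$ is the derivative with respect to $F$, so that
\[
p_1'=a^2(2\tau-\tau^2-\tau'/2),\qquad p_2'=a^2(\tau^2+\tau'/2).
\]

All integrands vanish a.e.\ on $\{V=0\}$. Elsewhere we use the orthonormal frame $(V,JV)/|V|$, and we set $z_1\coloneqq\ip ZV$ and $z_2\coloneqq\ip Z{JV}$. We have $\nabla(JV)=JA$, $\tr(JA)=0$ and $\tr((JA)^2)=-2\det A$. Moreover,
\begin{gather*}
Lu=a\big(\tr A-(1-\tau)z_1\big),\\
P_V=|V|\,(A_{22}-z_1,\,-A_{12}),\qquad P_{JV}=|V|\,(A_{22},\,-A_{12}-z_2).
\end{gather*}
It follows that
\[
p_1P_V+p_2P_{JV}=a^2|V|\,\big(A_{22}-(1-\tfrac\tau2)z_1,\ -A_{12}-\tfrac\tau2z_2\big).
\]
This is exactly the vector paired with $\nabla\varphi$ in \eqref{gamma2}. The two braces in \eqref{integrand} add up to $a^2$ times
\begin{multline*}
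2\det A+(1-\tfrac\tau2)\big[-2z_1\tr A+(1-\theta^{-1})z_1^2\big]+\tfrac\tau2(1-\theta^{-1})z_2^2\\
+2\tau(z_1A_{22}-z_2A_{12})-\big(2\tau-\tau^2-\tfrac{\tau'}2\big)z_1^2-\big(\tau^2+\tfrac{\tau'}2\big)z_2^2.
\end{multline*}
Subtracting and completing squares, we obtain
\[
\Gamma_2-R(W_1,\varphi)-R(W_2,\varphi)=\int\varphi\,a^2\mathcal Q\dm,
\]
where
\begin{multline*}
\mathcal Q=\big(A_{11}+\tfrac\tau2z_1\big)^2+\big(A_{22}-\tfrac\tau2z_1\big)^2+2\big(A_{12}+\tfrac\tau2z_2\big)^2\\
+\Big[\frac{1-\tau/2}\theta+\frac{\tau(1-\tau)-\tau'}2\Big]z_1^2+\frac{(\theta^{-1}-1)\tau+\tau^2+\tau'}2\,z_2^2.
\end{multline*}
By \eqref{ode}, the last coefficient is nonnegative, and the bracket is at least $(1-\tau)^2/\theta$. The Cauchy--Schwarz inequality gives
\[
\mathcal Q\ge\frac{(\tr A)^2}2+\frac{(1-\tau)^2z_1^2}\theta\ge\frac{(\tr A-(1-\tau)z_1)^2}{2+\theta}=\frac{(Lu)^2}{Na^2}.
\]
Since $R(W_i,\varphi)\ge0$, this proves $\mathrm{BE}(0,N)$.
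\end{proof}

\subsection{The deformation of a sphere}

\begin{proof}[Proof of Theorem \ref{B}(i)--(iii) for $\Sp^2$]
Clearly $\dd_0=\dd$. Fix $t\in(0,1]$ and set
\[
w_k(s)\coloneqq t\int_0^s\frac{dr}{\cosh(r/k)}.
\]
For $k\ge\theta/(1-\theta)$, the function $w_k$ is bounded and satisfies \eqref{ode}. Moreover, $|w_k(s)|\le|s|$ and $w_k(s)\to ts$. By Lemma \ref{integrability}, the factors $e^{\pm w_k(F)/2}$ are uniformly bounded in $L^4$.

Proposition \ref{bounded} and Lemma \ref{stability} now show that the conformal change of $\dd$ by $e^{-tF/2}$ exists. By Lemma \ref{basic}, it equals $\dd_t$ and is bi-H\"older equivalent to $\dd$. This proves (i).

By Lemma \ref{basic}(iii), the density of $(X,\dd_1,\m)$ is $\rho e^F$, which is constant. Proposition \ref{star}, applied on this space to the fields $gV$, gives $\int g\,b(V)\dm=0$ for all test $g$ and $V$. So on this space $\Delta u=\tr\Hess u$, and hence $|\Hess u|^2\ge(\Delta u)^2/2$. The Bochner inequality \eqref{bochner} then gives $\mathrm{BE}(0,2)$, so the space is $\RCD(0,2)$. The rest of (ii) follows from \cite{Ho1,LS}.

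Finally, on an $\RCD(0,2)$ surface $\m$ is a multiple of $\mathcal H^2$. Thus $F=0$, which proves (iii).
\end{proof}

\section{Moduli spaces}\label{moduli}

\subsection{Surfaces with infinite fundamental group}\label{infinite}

This case needs no upper bound on $N$. The argument is that of \cite[Section 5.2]{Na}, with a weight added.

\begin{Proposition}\label{flat}
Let $2<N<\infty$, and let $X$ be the torus, the Klein bottle, the cylinder or the M\"obius band. Then $\M_{0,2}(X)$ is a strong deformation retract of $\M_{0,N}(X)$.
\end{Proposition}

\begin{proof}
For the torus and the Klein bottle, the two moduli spaces coincide \cite[Proposition 3.2]{Na}.

In the other cases, the universal cover splits as $\overline X\times\R$, where the soul $\overline X$ is a compact $\RCD(0,N-1)$-space (see \cite[Section 2.2]{Na}). The product is a topological strip. So $\overline X$ contains no triod, and it is neither a point nor a circle. Hence it is an interval.

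By \cite[Proposition 4.5]{Na}, the soul is $([0,1],r\,|\cdot|,g^{N-2}\mathcal L^1)$, where $r>0$ and $g$ is concave and positive on $(0,1)$. The same proposition identifies mGH convergence of souls with convergence of $r$ and locally uniform convergence of $g$, up to reflection.

A generator of the deck group translates $\R$ by some $\ell>0$. It acts trivially on the soul for the cylinder. It acts by reflection for the M\"obius band, and then $g$ is symmetric. Thus $\M_{0,N}(X)$ is parametrised by the triples $(\ell,r,[g])$. The structure depends continuously on the triple. Conversely, the triple depends continuously on the structure, by the continuity of the Albanese and soul maps \cite[Theorem B]{MN}.

The $\RCD(0,2)$-structures are those with constant $g$. So $g\mapsto(1-t)g+t\,g(1/2)$ is the required retraction.
\end{proof}

\subsection{The 2-sphere and the projective plane}

\begin{Proposition}\label{convergence}
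Let $2<N<3$, and let $(X_n,\dd_n,\m_n)\to(X,\dd,\m)$ be $\RCD(0,N)$-structures on $\Sp^2$. Then $F_n\to F$ in measure.
\end{Proposition}

\begin{proof}
It suffices to find a convergent subsequence of any given subsequence, with limit $F$.

\underline{Compactness.} Let $u_n\to u$ be as in (C2). By \eqref{gaffney} and Lemma \ref{chain}, the vector fields $(2+\arctan F_n)\nabla u_n$ are bounded in $H^{1,2}_C$. Their pointwise norms are therefore bounded in $W^{1,2}$, and they subconverge in measure by (C1). Also, $|\nabla u_n|\to|\nabla u|$ in measure.

Countably many of the sets $\{\nabla u\ne0\}$ cover almost all of $X$. A diagonal argument and Lemma \ref{integrability} show that $F_n$ subconverges in measure to a function $F_\infty$. It satisfies $e^{|F_\infty|}\in L^2$ and $\int F_\infty\dm=0$.

\underline{Convergence of the traces.} Let $u,v_1,v_2$ be test functions, and set $G_{ij}=\ip{\nabla v_i}{\nabla v_j}$ and $S_{ij}=\Hess u(\nabla v_i,\nabla v_j)$. In dimension $2$,
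\begin{gather*}
(\det G)\tr\Hess u=G_{22}S_{11}-2G_{12}S_{12}+G_{11}S_{22},\\
2S_{ij}=\ip{\nabla v_i}{\nabla\ip{\nabla u}{\nabla v_j}}+\ip{\nabla v_j}{\nabla\ip{\nabla u}{\nabla v_i}}-\ip{\nabla u}{\nabla G_{ij}}.
\end{gather*}
Apply these identities to sequences as in (C2). The inner products of their gradients are bounded in $W^{1,2}\cap L^\infty$ and converge in measure. So, by (C2), the right sides converge weakly in $L^2$. Countably many of the sets $\{\det G>0\}$ cover almost all of $X$. Hence $\tr\Hess u_n\to\tr\Hess u$ weakly in $L^2$.

\underline{Identification of the limit.} We can now pass to the limit in Proposition \ref{star}. For $\Phi\in C^1_b$, we obtain
\[
\int\Phi(F_\infty)\Delta u\dm=-\int\Phi'(F_\infty)\,b(\nabla u)\dm.
\]
By density, this holds for all $u\in D(\Delta)$. As in Lemma \ref{integrability}, we may take $\Phi=\exp$. So $e^{F_\infty}$ is orthogonal to every $\tr\Hess u$. By \eqref{range1}, it is a multiple of $\sigma$. Since $F_\infty$ has mean zero, $F_\infty=F$.
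\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Definition \eqref{dt} is invariant under isomorphisms, so the map in (iv) is well defined for $\Sp^2$. Let $t_n\to t$, and let $(X_n,\dd_n,\m_n)\to(X,\dd,\m)$ be structures on $\Sp^2$. By Proposition \ref{convergence}, $e^{-t_nF_n/2}\to e^{-tF/2}$ in measure. By Lemma \ref{integrability}, these factors and their inverses are bounded in $L^4$. Lemma \ref{stability} gives (iv) for $\Sp^2$.

For $\RP$, lifting is a homeomorphism from $\M_{0,N}(\RP)$ onto the moduli space of structures on $\Sp^2$ that are invariant under the deck involution, with the equivariant mGH topology (see \cite{MN} and \cite[Theorem 2.8]{Na}). The same holds for $N=2$.

The deformation commutes with isomorphisms, so it preserves invariant structures. By Lemma \ref{stability}, the maps that realise the convergence of a sequence also realise the convergence of the deformed sequence. Hence the deformation is continuous in the equivariant topology. Finally, Lemma \ref{basic}(i), applied to invariant functions, shows that the quotient distance on $\RP$ is \eqref{dt}. So (i)--(iv) descend to $\RP$.
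\end{proof}

\subsection{Contractibility}

\begin{proof}[Proof of Theorem \ref{A}]
The case $N=2$ is \cite[Theorem 1.9]{Na}, so let $2<N<3$.

If $X$ has a structure of essential dimension at most $1$, then $X$ is a point, an interval or a circle \cite{KL}. These moduli spaces are contractible for every $N$ (see \cite[Sections 1.3 and 4]{Na}).

Otherwise the essential dimension is $2$. By Bru\`e and Deng \cite{BD}, a compact $\RCD(0,N)$-space of essential dimension $2$ is homeomorphic to $\Sp^2$, $\RP$, the disc, the torus, the Klein bottle, the cylinder or the M\"obius band. The disc is excluded by assumption.

In the remaining cases, Theorem \ref{B} and Proposition \ref{flat} give a strong deformation retraction of $\M_{0,N}(X)$ onto $\M_{0,2}(X)$. The latter space is contractible by \cite[Theorem 1.9]{Na}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).
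\bibitem{AH} L. Ambrosio, S. Honda, \emph{New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, in Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.
\bibitem{AHT} L. Ambrosio, S. Honda, D. Tewodrose, \emph{Short-time behavior of the heat kernel and Weyl's law on $\RCD^*(K,N)$ spaces}, Ann. Global Anal. Geom. 53 (2018).
\bibitem{BMW} G. Basso, D. Marti, S. Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, preprint, 2023.
\bibitem{Be} I. Belegradek, \emph{The Gromov--Hausdorff hyperspace of nonnegatively curved 2-spheres}, Proc. Amer. Math. Soc. 146 (2018).
\bibitem{Br} M. Braun, \emph{Heat flow on 1-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel}, arXiv:2010.01849.
\bibitem{BG} C. Brena, L. Gennaioli, \emph{Improvement of the dimension bound for unweighted RCD spaces}, arXiv:2608.30684.
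\bibitem{BGHZ} C. Brena, N. Gigli, S. Honda, X. Zhu, \emph{Weakly non-collapsed RCD spaces are strongly non-collapsed}, J. Reine Angew. Math. 794 (2023).
\bibitem{BD} E. Bru\`e, Q. Deng, \emph{Topology of two-dimensional collapsed spaces with lower Ricci bounds}, arXiv:2606.19189.
\bibitem{BS} E. Bru\`e, D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).
\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{Co} H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956).
\bibitem{De} Q. Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to non-branching}, Geom. Topol. 29 (2025); numbering as in arXiv:2009.07956.
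\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).
\bibitem{Gi} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{GMS} N. Gigli, A. Mondino, G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).
\bibitem{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).
\bibitem{Ha} B.-X. Han, \emph{Ricci tensor on $\RCD^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).
\bibitem{HS} B.-X. Han, K.-T. Sturm, \emph{Curvature-dimension conditions under time change}, arXiv:1907.05761.
\bibitem{Ho1} S. Honda, \emph{New differential operator and noncollapsed RCD spaces}, Geom. Topol. 24 (2020).
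\bibitem{Ho2} S. Honda, \emph{Ricci curvature and orientability}, arXiv:1610.02932.
\bibitem{HZ} S. Honda, X. Zhu, \emph{A characterization of non-collapsed $\RCD(K,N)$ spaces via Einstein tensors}, arXiv:2010.02530.
\bibitem{KL} Y. Kitabeppu, S. Lakzian, \emph{Characterization of low dimensional $\RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).
\bibitem{KM} P. Koskela, P. MacManus, \emph{Quasiconformal mappings and Sobolev spaces}, Studia Math. 131 (1998).
\bibitem{LS} A. Lytchak, S. Stadler, \emph{Ricci curvature in dimension 2}, J. Eur. Math. Soc. 25 (2023).
\bibitem{MN} A. Mondino, D. Navarro, \emph{Moduli spaces of compact $\RCD(0,N)$-structures}, Math. Ann. 387 (2023).
\bibitem{Na} D. Navarro, \emph{Contractibility of moduli spaces of $\RCD(0,2)$-structures}, arXiv:2202.06659.
\bibitem{Ng} V. H. Nguyen, \emph{Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem}, J. Funct. Anal. 266 (2014).
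\bibitem{Re} T. Ren, \emph{The regular set of Ricci limit spaces}, arXiv:2610.41449.
\bibitem{TW} W. Tuschmann, M. Wiemeler, \emph{On the topology of moduli spaces of non-negatively curved Riemannian metrics}, arXiv:1712.07052.
\end{thebibliography}

\end{document}
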